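\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\DeclareMathOperator{\diam}{diam}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\He}{\mathbb{H}^1}
\newcommand{\Hm}{\mathcal{H}}

\begin{document}
\title{Euclidean and Heisenberg Hausdorff measures:\\ short proofs and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main theorem of a paper of Mattila and Venieri asserts that a set of finite Heisenberg Hausdorff measure has, at typical points and for some $\epsilon>0$, zero Euclidean lower density outside the $r^{1+\epsilon}$-neighbourhood of the horizontal plane. We show that this is false as stated, in every dimension $0<s\le2$. We prove the sharp replacement, that this density is $O(\epsilon)$, by one use of the pigeonhole principle and one of Fubini's theorem. The density therefore vanishes for all neighbourhoods of width $r^{1+o(1)}$. We also give one short proof of their two theorems on vertical sets, at full strength.
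\end{abstract}

\section{Introduction}

Write $\Hm^s_E$ and $\Hm^s_H$ for the Hausdorff measures on the first Heisenberg group $\He$ coming from the Euclidean and the Heisenberg metric, and $\dim_E$ and $\dim_H$ for the two dimensions. By a theorem of Balogh, Rickly and Serra Cassano \cite{BRSC}, if $\dim_EA=s$, then $\dim_HA$ lies between
$$\beta_-(s)=\max\{s,2s-2\}\quad\text{and}\quad\beta_+(s)=\min\{2s,s+1\}.$$
Their examples and those of Balogh and Tyson \cite{BT} show that both bounds are attained.

Mattila and Venieri \cite{MV} studied the position of the extremal sets relative to the horizontal planes $V(p)$. Denote by $V(p)(\delta)$ the closed Euclidean $\delta$-neighbourhood of $V(p)$, and put
$$\Theta^s_\epsilon(A,p)=\liminf_{r\to0}\frac{\Hm^s_E(A\cap B_E(p,r)\setminus V(p)(r^{1+\epsilon}))}{r^s}.$$
Their main theorem, Theorem 2 in \cite{MV}, is the following statement.\footnote{All references to \cite{MV} are to the arXiv version. We have not compared it with the journal version.}
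\begin{itemize}
\item[$(*)$] \emph{If $0<s\le2$ and $\Hm^s_H(A)<\infty$, then $\Hm^s_E$ almost every $p\in A$ satisfies $\Theta^s_\epsilon(A,p)=0$ for some $0<\epsilon<1$.}
\end{itemize}

Our aim was a simpler proof of $(*)$. No proof can be given, because $(*)$ is false: for each $0<s\le 2$, Example \ref{example} is a set $F$ with $\Hm^s_E(F)>0$, $\Hm^s_H(F)<\infty$ and $\Theta^s_\epsilon(F,p)\ge c\epsilon$ for all $p\in F$ and all $0<\epsilon<1$. The gap in \cite{MV} is at the end of the proof. There $\epsilon$ is fixed, the density is assumed to exceed some $c>0$ on a set of positive measure, and an upper bound for $c/\log(1+\epsilon)$ is derived. This is said to be contradictory for small $\epsilon$, but $c$ depends on $\epsilon$.

In Theorem \ref{horizontal} we prove that $\Theta^s_\epsilon(A,p)\le C_p\epsilon$ almost everywhere, which by the example is the best possible rate. It follows that $(*)$ becomes true when the constant $\epsilon$ is replaced by any function $\epsilon(r)$ tending to $0$, however slowly. So the qualitative conclusion of \cite{MV}, that these sets are horizontal at some arbitrarily small scales, stands.

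The idea of using about $1/\epsilon$ scales between $r^2$ and $r$ belongs to Mattila and Venieri, and a bound of order $\epsilon$ is implicit in their computation. They first make the two measures comparable by the Radon--Nikodym theorem. They then select a family of balls at each scale, count the balls, and check that different families contribute disjoint sets. We need none of these steps. We cut one ball into slabs parallel to one plane, choose the lightest slab and apply Fubini's theorem.

Theorems 3 and 4 of \cite{MV} say that the extremal sets for $\beta_+$ are vertical, and they are not affected by the gap. They are proved there by two different arguments, for $s\ge1$ and for $s<1$. Theorem \ref{vertical} gives both at once, with a stronger conclusion when $s<1$.

The dimension comparison was extended to all Carnot groups by Balogh, Tyson and Warhurst \cite{BTW}. Venieri \cite{V} carried the arguments of \cite{MV} over to groups of step $2$. Theorem 1 of \cite{V} contains $(*)$, so Example \ref{example} is a counterexample to it as well.

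\section{Preliminaries}

Balls are closed, and the Hausdorff measure $\Hm^s$ is defined with the sums $\sum_i\diam(U_i)^s$, without a normalizing constant. The subscripts $E$ and $H$ indicate the metric. We use the classical density theorem, see \cite{F}, 2.10.19, or \cite{M}, Theorem 6.2, only in Euclidean space.

\begin{theorem}\label{density}
If $A\subset\R^3$ is a Borel set and $\Hm^s_E(A)<\infty$, then
$$\limsup_{r\to0}\frac{\Hm^s_E(A\cap B_E(p,r))}{(2r)^s}$$
belongs to $[2^{-s},1]$ at $\Hm^s_E$ almost every $p\in A$ and equals $0$ at $\Hm^s_E$ almost every $p\notin A$.
\end{theorem}

For $z=(x,y)$ and $z'=(x',y')$ let $\omega(z,z')=xy'-x'y$. We take $\He=\R^2\times\R$ with the product
$$(z,t)\cdot(z',t')=(z+z',t+t'+2\omega(z,z')).$$
Writing $p=(z_p,t_p)$, we have $p^{-1}\cdot q=(z_q-z_p,\tau(p,q))$, where
$$\tau(p,q)=t_q-t_p-2\omega(z_p,z_q).$$
The left invariant Kor\'anyi metric and the horizontal plane through $p$ are
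$$d_H(p,q)=\big(|z_q-z_p|^4+\tau(p,q)^2\big)^{1/4},\qquad V(p)=\{q:\tau(p,q)=0\}.$$
The sign in the product is chosen so that these are exactly the metric and the planes of \cite{MV}. Since $\tau(p,\cdot)$ is affine,
\begin{equation}\label{dist}
|\tau(p,q)|=\sqrt{1+4|z_p|^2}\;d_E(q,V(p)).
\end{equation}
If $|z_p|\le R$, the square root is at most $K=2R+2$. Also $|t_q-t_p|\le|\tau(p,q)|+2R|z_q-z_p|$, whence
\begin{equation}\label{lip}
d_E(p,q)\le Kd_H(p,q)\quad\text{if } |z_p|\le R\text{ and }d_H(p,q)\le1.
\end{equation}
From $p^{-1}\cdot u=(p^{-1}\cdot q)\cdot(q^{-1}\cdot u)$ we get $\tau(p,u)=\tau(p,q)+\tau(q,u)+2\omega(z_q-z_p,z_u-z_q)$. Therefore
\begin{equation}\label{tilt}
|\tau(p,u)-\tau(q,u)|\le3r^2\quad\text{if }d_H(p,q)\le r\text{ and }d_E(q,u)\le r.
\end{equation}

One more standard fact is needed for Theorem \ref{vertical} and Example \ref{example}. Let $\sigma$ be a finite Borel measure on $\He$ and $a>0$. If for each $p\in B$ there are arbitrarily small $r$ with $\sigma(B_H(p,r))\ge ar^s$, then
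\begin{equation}\label{fiver}
\Hm^s_H(B)\le10^s\sigma(\He)/a.
\end{equation}
Indeed, among such balls with radii below any given bound, the $5r$ covering theorem (\cite{M}, Theorem 2.1) selects disjoint ones $B_H(p_i,r_i)$ with $B\subset\bigcup_iB_H(p_i,5r_i)$, and then $a\sum_ir_i^s\le\sigma(\He)$.

\section{The theorems}

\begin{theorem}\label{horizontal}
Let $0<s\le2$, $A\subset\He$ and $\Hm^s_H(A)<\infty$. Then for $\Hm^s_E$ almost every $p\in A$ there is $C_p<\infty$ such that
$$\liminf_{r\to0}\frac{\Hm^s_E(A\cap B_E(p,r)\setminus V(p)(r^{1+\epsilon}))}{r^s}\le C_p\,\epsilon\quad\text{for all }0<\epsilon<1.$$
At these points, for every function $\epsilon(r)$ tending to $0$ as $r\to0$,
\begin{equation}\label{zero}
\liminf_{r\to0}\frac{\Hm^s_E(A\cap B_E(p,r)\setminus V(p)(r^{1+\epsilon(r)}))}{r^s}=0.
\end{equation}
\end{theorem}

\begin{proof}
The statement is local and passes to subsets, and $\Hm^s_H$ is Borel regular. So let $A$ be a Borel subset of $B_E(0,R)$, and let $K=2R+2$. The measure $\mu(B)=\Hm^s_E(A\cap B)$ is finite by \eqref{lip}.

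Fix $M>0$. Given positive integers $k$ and $m$, put $\epsilon=1/(3k)$ and let $D_{k,m}$ consist of those $q\in A$ for which
\begin{equation}\label{bad}
\mu(B_E(q,\rho))\le(3\rho)^s\quad\text{and}\quad\mu\big(B_E(q,\rho)\setminus V(q)(\rho^{1+\epsilon})\big)\ge\frac Mk\rho^s
\end{equation}
whenever $0<\rho<1/m$. This is a Borel set, because both left-hand sides are Borel in $q$ and right continuous in $\rho$. Let $p\in D_{k,m}$, let $r$ be so small that $2Kr<1/m$ and $r^{-\epsilon}\ge2K+3$, and let $U=D_{k,m}\cap B_H(p,r)$. We claim that
\begin{equation}\label{key}
M\mu(U)\le(36K)^sr^s.
\end{equation}

Put $\rho_j=r^{1+j/k}$, so that $\rho_0=r$ and $\rho_k=r^2$. The $k$ sets
$$S_j=\{u\in B_E(p,2Kr):2K\rho_{j+1}<|\tau(p,u)|\le2K\rho_j\},\quad j=0,\dots,k-1,$$
are disjoint, so one of them has $\mu(S_j)\le(6Kr)^s/k$. Fix this $j$ and write $\rho=\rho_j$. Then
\begin{equation}\label{slab}
B_E(q,\rho)\setminus V(q)(\rho^{1+\epsilon})\subset S_j\quad\text{for every }q\in U.
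\end{equation}
Indeed, a point $u$ of the left-hand side lies in $B_E(p,2Kr)$ by \eqref{lip}, and by \eqref{dist}
$$K\rho\ge|\tau(q,u)|>\rho^{1+\epsilon}\ge\rho r^{2\epsilon}=r^{-\epsilon}\rho_{j+1}\ge(2K+3)\rho_{j+1}.$$
By \eqref{tilt}, replacing $q$ by $p$ changes $\tau(q,u)$ by at most $3r^2\le3\rho_{j+1}\le K\rho$. Hence $u\in S_j$.

Each set $U\cap B_E(u,\rho)$ is empty or lies in a ball $B_E(q,2\rho)$ with $q\in U$, so its measure is at most $(6\rho)^s$. Now \eqref{bad}, \eqref{slab} and Fubini's theorem give
$$\frac Mk\rho^s\mu(U)\le\int_U\mu(S_j\cap B_E(q,\rho))\,d\mu(q)=\int_{S_j}\mu(U\cap B_E(u,\rho))\,d\mu(u)\le(6\rho)^s\frac{(6Kr)^s}k,$$
which is \eqref{key}.

By \eqref{key} and the definition of Hausdorff measure, $M\mu(B)\le(36K)^s\Hm^s_H(B)$ for every Borel set $B\subset D_{k,m}$. The set $D=\bigcup_{k,m}D_{k,m}$ is a countable disjoint union of such sets, so
$$\mu(D)\le(36K)^s\Hm^s_H(A)/M.$$
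By Theorem \ref{density}, $D$ contains $\mu$ almost every point at which $N(p)=\sup_kk\,\Theta^s_{1/(3k)}(A,p)$ exceeds $M$. Letting $M\to\infty$ we see that $N(p)<\infty$ for $\mu$ almost every $p$.

Finally, $\Theta^s_\epsilon(A,p)$ is nondecreasing in $\epsilon$. For any $\epsilon\le1/3$, taking $k=\lfloor1/(3\epsilon)\rfloor$ shows that it is at most $6N(p)\epsilon$. For $\epsilon>1/3$ we use the bound $2^s$ from Theorem \ref{density}. The lower limit in \eqref{zero} is at most $\Theta^s_\epsilon(A,p)$ for every $\epsilon>0$, so it vanishes.
\end{proof}

\begin{rem}
The widths allowed in \eqref{zero} include $\delta r$ for every $\delta>0$ and $r/(\log(1/r))^a$ for every $a>0$.
\end{rem}

\begin{theorem}\label{vertical}
Let $s>0$, $\gamma=\min\{s,1\}$, $A\subset\He$ and $\Hm^s_E(A)<\infty$. Then for $\Hm^{\beta_+(s)}_H$ almost every $p\in A$ there is $C_p<\infty$ such that
\begin{equation}\label{thin}
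\limsup_{r\to0}\frac{\Hm^s_E(A\cap B_E(p,r)\cap V(p)(\delta r))}{(2r)^s}\le C_p\,\delta^\gamma\quad\text{for all }0<\delta\le1,
\end{equation}
and for all sufficiently small $\delta>0$,
\begin{equation}\label{off}
\limsup_{r\to0}\frac{\Hm^s_E(A\cap B_E(p,r)\setminus V(p)(\delta r))}{(2r)^s}>\frac1{2^{s+1}}.
\end{equation}
\end{theorem}

\begin{proof}
Replacing $A$ by a Borel superset of the same $\Hm^s_E$ measure does not change $\mu(B)=\Hm^s_E(A\cap B)$ for Borel sets $B$. So again let $A$ be a Borel subset of $B_E(0,R)$ and $K=2R+2$. Write $\beta=\beta_+(s)=s+\gamma$.

Let $p\in A$ and $0<r\le\delta\le1$. Put $h=r$ if $s\ge1$ and $h=\sqrt{\delta r}$ if $s<1$. By \eqref{dist}, left translation by $p^{-1}$ takes $T=B_E(p,r)\cap V(p)(\delta r)$ into the cylinder $\{|z|\le r,\ |t|\le K\delta r\}$. Since $r\le h\le\sqrt{\delta r}$, we can cut this into $n\le3K\delta r/h^2$ cylinders of height at most $h^2$, each contained in a Heisenberg ball of radius $2h$. Thus
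\begin{equation}\label{cover}
T\text{ is covered by $n$ sets of $d_H$-diameter at most $4h$, and }nh^\beta\le3K\delta^\gamma r^s.
\end{equation}
For $\delta=1$ we have $T=B_E(p,r)$, and we recover the known fact that $\Hm^s_E$ null subsets of $A$ are $\Hm^\beta_H$ null.

Consider the Borel sets
$$A_m=\{q\in A:\mu(B_H(q,\rho))\le m\rho^\beta\text{ for all }0<\rho<1/m\}.$$
They cover $\Hm^\beta_H$ almost all of $A$, since \eqref{fiver}, with exponent $\beta$, applies to the rest of $A$ for every $a$. By Theorem \ref{density} we have $\mu(B_E(p,r)\setminus A_m)=o(r^s)$ at $\Hm^s_E$ almost every, and hence at $\Hm^\beta_H$ almost every, $p\in A_m$. At such a point \eqref{cover} gives, as $r\to0$,
$$\mu(T)\le nm(4h)^\beta+o(r^s)\le3K4^\beta m\,\delta^\gamma r^s+o(r^s).$$
This proves \eqref{thin}. By the lower bound in Theorem \ref{density}, the left-hand side of \eqref{off} is then at least $2^{-s}-C_p\delta^\gamma$ for almost every $p$.
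\end{proof}

\begin{rem}
For $s\ge1$, \eqref{off} is Theorem 3 of \cite{MV}. For $s<1$ it implies Theorem 4 of \cite{MV}, which has $0$ on the right-hand side. The two coverings combined in \eqref{cover} come from the proofs of those theorems.
\end{rem}

\section{An example}

The following example disproves $(*)$. It also shows that in Theorem \ref{horizontal} the bound $C_p\epsilon$ cannot be improved to $o(\epsilon)$, and that \eqref{zero} fails in general whenever $\liminf_{r\to0}\epsilon(r)>0$.

\begin{ex}\label{example}
For every $0<s\le2$ there is a bounded $\sigma$-compact set $F\subset\He$ with $\Hm^s_E(F)>0$ and $\Hm^s_H(F)<\infty$ such that for all $p\in F$ and all $0<\epsilon<1$,
\begin{equation}\label{lower}
\liminf_{r\to0}\frac{\Hm^s_E(F\cap B_E(p,r)\setminus V(p)(r^{1+\epsilon}))}{r^s}\ge2^{-22}\epsilon.
\end{equation}
\end{ex}

We start from a horizontal self-similar set of the kind studied in \cite{BHT} and \cite{BT}, which for $s=2$ is a Heisenberg square. We then move parts of it vertically. Examples 5 and 6 of \cite{MV} move half of the mass at each step, whereas we move a fraction of order $1/j$ at step $j$. The boundedness of $\sum_{k<j\le2k}1/j$ will keep the Heisenberg measure finite. The sums $\sum_{k<j\le(1+\epsilon)k}1/j$ are of order $\epsilon$, and this will give \eqref{lower}.

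Let $\lambda=4^{-1/s}\le1/2$. Let $\Sigma$ be the compact space of sequences $w=(w_1,w_2,\dots)$ with digits $w_n\in\{0,1\}^2$, and let $\nu$ be the probability measure under which the digits are independent and uniformly distributed. The cylinder $[w]_n$ consists of the sequences with the same first $n$ digits as $w$, and $\nu([w]_n)=4^{-n}=\lambda^{ns}$. Define
$$\Phi(w)=\lim_{n\to\infty}(\lambda w_1,0)\cdot(\lambda^2w_2,0)\cdots(\lambda^nw_n,0).$$
By left invariance, the $j$th factor moves the product a $d_H$-distance at most $\sqrt2\lambda^j$. As $\sum_{j>n}\lambda^j\le\lambda^n$, the limit exists and
\begin{equation}\label{Phi}
d_H(\Phi(w),\Phi(w'))\le3\lambda^n\quad\text{for }w'\in[w]_n.
\end{equation}
The planar component of $\Phi(w)$ is $z(w)=\sum_n\lambda^nw_n\in[0,1]^2$.

For $j\ge1$ let $\ell_j$ be the least integer with $4^{\ell_j}\ge2j$, so that $1\le\ell_j\le2j-1$. Put $\xi_j(w)=1$ if $w_n=(0,0)$ for all $j^2-\ell_j<n\le j^2$, and $\xi_j(w)=0$ otherwise. Then $\xi_j$ depends only on the digits $w_n$ with $(j-1)^2<n\le j^2$. In particular the $\xi_j$ are independent, and
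\begin{equation}\label{prob}
\frac1{8j}\le\nu(\xi_j=1)\le\frac1{2j}.
\end{equation}
Set
$$r_j=\lambda^{j^2},\qquad g(w)=\sum_{j=1}^\infty\xi_j(w)r_j,\qquad\Psi(w)=\Phi(w)\cdot(0,g(w)).$$
The map $\Psi$ is continuous, its planar component is $z(w)$, and
\begin{equation}\label{shift}
\tau(\Psi(w),\Psi(w'))=\tau(\Phi(w),\Phi(w'))+g(w')-g(w).
\end{equation}
Since $r_{j+1}\le r_j/8$,
\begin{equation}\label{gap}
r_i/2\le|g(w)-g(w')|\le2r_i\quad\text{if $i$ is the first index with }\xi_i(w)\ne\xi_i(w').
\end{equation}

Let $G_k=\{w:\xi_j(w)=0\text{ for }k<j\le2k\}$. By \eqref{prob}, $\nu(G_k)\ge1/2$. The events $G_1,G_2,G_4,G_8,\dots$ are independent, so by the second Borel--Cantelli lemma $\nu$ almost every $w$ belongs to infinitely many $G_k$. Choose a $\sigma$-compact set $G$ of such sequences with $\nu(G)=1$, and let
$$F=\Psi(G),\qquad\sigma(B)=\nu(\Psi^{-1}(B)).$$
Then $\sigma$ is a Borel probability measure with $\sigma(F)=1$.

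\medskip
\emph{The Euclidean measure is positive.} Because $\lambda\le1/2$, the $2^n$ numbers $\sum_{j\le n}b_j\lambda^j$, $b_j\in\{0,1\}$, are at mutual distances at least $\lambda^n$. Each coordinate of $z(w)$ exceeds its $n$th partial sum by a number in $[0,\lambda^n]$. So if $\diam_E(U)\le\lambda^n$, then $\Psi^{-1}(U)$ meets at most $3\cdot3$ cylinders of length $n$, and $\sigma(U)\le9\lambda^{ns}$. It follows that $\sigma(U)\le36\diam_E(U)^s$ for all sets $U$ of small diameter. Hence
\begin{equation}\label{frostman}
\Hm^s_E(F\cap B)\ge\sigma(B)/36\quad\text{for all Borel sets }B,
\end{equation}
and in particular $\Hm^s_E(F)>0$.

\medskip
\emph{The Heisenberg measure is finite.} Let $w\in G_k$ and $w'\in G_k\cap[w]_{k^2}$. Then $\xi_j(w)=\xi_j(w')$ for all $j\le2k$, so $|g(w)-g(w')|\le2r_{2k+1}\le r_k^2$. By \eqref{Phi} and \eqref{shift},
$$d_H(\Psi(w),\Psi(w'))\le\big((3r_k)^4+(10r_k^2)^2\big)^{1/4}\le4r_k.$$
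As $G_k$ is independent of the first $k^2$ digits,
$$\sigma(B_H(\Psi(w),4r_k))\ge\nu(G_k\cap[w]_{k^2})\ge r_k^s/2.$$
For each $w\in G$ this holds for infinitely many $k$. Thus $\Hm^s_H(F)\le2\cdot40^s$ by \eqref{fiver}.

\medskip
\emph{Proof of \eqref{lower}.} Fix $p=\Psi(w)\in F$ and $0<\epsilon<1$. For small $r$ define $n$ by $16\lambda^n\le r<16\lambda^{n-1}$. If $w'\in[w]_n$, then $\xi_j(w')=\xi_j(w)$ whenever $j^2\le n$, so $|g(w)-g(w')|\le2\lambda^{n+1}\le\lambda^n$. By \eqref{Phi} and \eqref{lip} with $K=5$ we also have $d_E(\Phi(w),\Phi(w'))\le15\lambda^n$. Therefore $\Psi([w]_n)\subset B_E(p,r)$.

Let $J_n$ be the set of integers $j$ with $\sqrt n+1\le j\le\sqrt{(1+\epsilon/2)n}$, and let
$$W=\{w'\in[w]_n:\xi_j(w')\ne\xi_j(w)\text{ for some }j\in J_n\}.$$
For $w'\in W$, \eqref{gap} gives $|g(w)-g(w')|\ge\frac12\lambda^{(1+\epsilon/2)n}$. Since $|z(w)|^2\le2$, it follows from \eqref{dist}, \eqref{Phi} and \eqref{shift} that
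$$d_E(\Psi(w'),V(p))\ge\frac13\Big(\frac12\lambda^{(1+\epsilon/2)n}-9\lambda^{2n}\Big)>(16\lambda^{n-1})^{1+\epsilon}>r^{1+\epsilon}$$
once $n$ is large in terms of $s$ and $\epsilon$. So for all small $r$,
\begin{equation}\label{W}
\Psi(W)\subset B_E(p,r)\setminus V(p)(r^{1+\epsilon}).
\end{equation}

For $j\in J_n$ we have $(j-1)^2\ge n$. These $\xi_j$ are thus independent of each other and of the first $n$ digits. By \eqref{prob}, $\xi_j$ takes each of its two values with probability at least $1/(8j)$. Hence
$$\nu(W)\ge\lambda^{ns}\Big(1-\prod_{j\in J_n}\Big(1-\frac1{8j}\Big)\Big)\ge2^{-10}r^s\Big(1-\exp\Big(-\frac18\sum_{j\in J_n}\frac1j\Big)\Big),$$
where we used $\lambda^{ns}\ge(r/16)^s/4$ and $s\le2$. As $n\to\infty$, the last sum tends to $\frac12\log(1+\epsilon/2)$. By \eqref{frostman} and \eqref{W},
$$\Theta^s_\epsilon(F,p)\ge\frac{2^{-10}}{36}\big(1-(1+\epsilon/2)^{-1/16}\big)\ge\frac{2^{-10}}{36}\cdot\frac\epsilon{64}\ge2^{-22}\epsilon,$$
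which is \eqref{lower}.

\begin{rem}
Statement $(*)$ fails for compact sets too. Take a compact $F'\subset F$ with $\sigma(F')>0$. Then $\Hm^s_E(F')>0$ by \eqref{frostman}. Since $\Hm^s_E(F)<\infty$ by \eqref{lip}, Theorem \ref{density} applies to $F\setminus F'$ and shows that \eqref{lower} holds with $F'$ in place of $F$ at $\Hm^s_E$ almost every $p\in F'$, for all $0<\epsilon<1$.
\end{rem}

\end{document}
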